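\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\sL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
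\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Albanese varieties of wild coverings\\ and the leading term of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a rational function in $n$ variables over a finite field $\bF_q$ of
characteristic $p$. Apart from a trivial case, the exponential sum of $f$ over
$\bF_{q^r}$ is $O(q^{r(n-1/2)})$. Bombieri and Sperber improved this to
$O(q^{r(n-1)})$ when the generic fibre of $f$ is geometrically irreducible and $p$ is
large. We give a necessary and sufficient condition for the improved estimate, valid
for all $p$ and all degrees. The estimate fails exactly when $f$ is composite modulo
Artin-Schreier equivalence, or when $p\geq 5$ and the Jacobian of the curve
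$s^2=T^p-T+f$ has a non-zero point over $\overline{\bF}_q(x_1,\ldots,x_n)$. For every
$p\geq5$ the second case occurs for a non-composite polynomial of degree $p+1$.

The proof rests on a structure theorem for cyclic coverings of $p$-power degree of a
unirational variety: the primitive part of the Albanese variety comes from a curve or
is supersingular.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The Artin-Schreier covering $z^p-z=f$ is the classical link between exponential sums
and geometry. In one variable the sum is governed by the Jacobian of this covering. In
several variables the Albanese variety governs the term of highest possible order. In
this work we determine, in every characteristic, the functions $f$ for which that term
is present.

Let $\bF_q$ be a finite field of characteristic $p$ with algebraic closure $k$, and let
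$\psi$ be a non-trivial character of $\bF_p$. Let $U$ be a geometrically irreducible
variety of dimension $n$ over $\bF_q$, and write $K=k(U)$. For a regular function $f$
on $U$ set
\[ S_r(f)=\sum_{x\in U(\bF_{q^r})}\psi\big(\Tr_{\bF_{q^r}/\bF_p}f(x)\big),
   \qquad
   \beta(f)=\limsup_{r\to\infty}\frac{|S_r(f)|}{q^{r(n-1/2)}} . \]
We write $\wp(g)=g^p-g$ and always assume $f\notin\wp(K)$. Then $\beta(f)$ is finite,
as a consequence of Weil's theorem for curves. The problem is to decide when the
stronger estimate
\begin{equation}\label{eq:estimate}
   S_r(f)=O\big(q^{r(n-1)}\big)
\end{equation}
holds. For $n=2$ this is the problem of square root cancellation.

Bombieri and Sperber \cite{BS} approached the question through the Albanese variety of
the covering. They proved \eqref{eq:estimate} when the generic fibre of $f$ is
geometrically irreducible and $p$ is large in terms of the degrees involved. Hooley's
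method of moments \cite{Ho} needs the same kind of restriction. It bounds the $p-1$
Galois conjugates of the sum simultaneously, which bounds $(p-1)\beta(f)^2$ in terms of
the degrees and forces $\beta(f)=0$ only for large $p$. To our knowledge no criterion
was available for fixed $p$ and arbitrary degree, even for polynomials in two
variables.

For small $p$ one correction is obvious, since $S_r(f)$ depends only on $f$ modulo
$\wp$. Suppose $K=k(x_1,\ldots,x_n)$. We call $f$ \emph{composite} if
\[ f=F(h)+g^p-g \]
with $g,h\in K$ and $F\in k(t)$, where the curve $z^p-z=F(t)$ has positive genus
(Def.~\ref{def:composite}). Composite functions violate \eqref{eq:estimate}. We show
that there is exactly one further obstruction. For odd $p$ we say that $f$ is \emph{of
Gauss type} if
\begin{equation}\label{eq:gauss}
   T^p-T+f\equiv v^2 \pmod u \qquad\text{for some } u,v\in K[T]
   \text{ with } 1\leq\deg u\leq\tfrac{p-1}{2}
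\end{equation}
(Def.~\ref{def:gauss}). The case $\deg u=1$ says that $f$ is a square modulo $\wp(K)$,
so that the sum comes from a quadratic Gauss sum. The case $\deg u=2$ already yields
functions that are not composite (Thm.~\ref{thm:example}).

The geometric result behind this is a structure theorem for Albanese varieties of
cyclic coverings with arbitrary ramification (Thm.~\ref{thm:structure}). Over the
complex numbers the irregularity of cyclic multiple planes has been studied since de
Franchis and Comessatti, see \cite{CC}. Abelian varieties of CM type appear in this
context in the work of Libgober \cite{Li}, and a cyclic multiple plane birational to a
Jacobian of genus 2 is constructed in \cite{ACL}. These works use Hodge theory and the
topology of the branch curve, neither of which is available for wild coverings.

The results are stated in the following outline of the sections.

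\subsection{Leitfaden}

\textbf{Section \ref{sec:cup}} provides a substitute for the classical arguments with
holomorphic 1-forms. To every Frobenius eigenvector in the first $\ell$-adic cohomology
group of a surface we attach a ray of nef divisor classes (Def.~\ref{def:ray}). Two
eigenvectors with cup product zero have the same ray. If they are linearly independent,
their Galois conjugates have this ray as well (Prop.~\ref{prop:galois}).

\medskip

\textbf{Section \ref{sec:alb}.} We say that a function field $K$ over $k$ \emph{has
algebraic $H^2$} if some finite extension of $K$ is the function field of a smooth
projective variety whose Picard number equals its second Betti number. This holds for
unirational varieties and for smooth complete intersections of dimension $\geq3$. To a
cyclic extension $L/K$ of degree $N>1$ we associate its \emph{primitive Albanese
variety} $A$, the part of the Albanese variety of $L$ that belongs to the faithful
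characters (Def.~\ref{def:primitive}). The Galois group generates a copy of
$\bQ(\mu_N)$ in $\End(A)_{\bQ}$.

\begin{theorem}\label{thm:structure}
Suppose that $K$ has algebraic $H^2$, and let $L/K$ be cyclic of degree $N>1$. If the
image of the Albanese map in $A$ has dimension $\geq2$, then a power of the Frobenius
endomorphism of $A$ lies in $\bQ(\mu_N)$. If moreover $N$ is a power of $p$, then $A$
is supersingular.
\end{theorem}

\textbf{Section \ref{sec:sums}} contains the criterion. Up to isogeny there is only one
simple supersingular abelian variety with an action of $\bQ(\mu_p)$, and this makes the
exceptional case of Theorem \ref{thm:structure} explicit.

\begin{theorem}\label{thm:main}
Suppose that $K$ has algebraic $H^2$, for example that $U$ is open in $\bA^n$. The
following conditions are equivalent:
\begin{itemize}
\item[(i)] The estimate \eqref{eq:estimate} fails.
\item[(ii)] $\beta(f)\geq1$.
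\item[(iii)] $f$ is composite, or $p\geq5$ and $f$ is of Gauss type.
\end{itemize}
\end{theorem}

Thus in characteristics 2 and 3 the estimate \eqref{eq:estimate} holds for every
non-composite function, whatever its degree. In the other characteristics we can
describe the leading term. Let $J_f$ be the Jacobian of the curve $s^2=T^p-T+f$ over
$K$.

\begin{theorem}\label{thm:rank}
Suppose that $K$ has algebraic $H^2$, that $p\geq5$ and that $f$ is not composite. Then
\[ S_r(f)=c_r\,q^{r(n-1/2)}+O\big(q^{r(n-1)}\big) \]
for a periodic sequence $(c_r)$, and
\[ \max_r|c_r|=\beta(f)=\frac{\rk J_f(K)}{p-1} . \]
\end{theorem}

The second alternative in Theorem \ref{thm:main} (iii) cannot be omitted for any
$p\geq5$.

\begin{theorem}\label{thm:example}
Let $p\geq5$.
\begin{itemize}
\item[(a)] There is a non-composite polynomial $f\in\bF_p[x,y]$ of degree $p+1$ with
$|S_r(f)|=p^{3r/2}+O(p^r)$.
\item[(b)] For every $e\geq1$ there is a non-composite rational function $f$ in two
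variables over $\bF_p$ with $\beta(f)=p^e$.
\end{itemize}
\end{theorem}

For $p=5$ the polynomial in (a) is $4x^2(1+xy)^2+y^2(1+2xy)$.

\section{Cup products and nef classes}\label{sec:cup}

Varieties in this section and the next are irreducible and defined over $k$. Let
$\ell\neq p$ be a prime and fix an isomorphism $\Ql\cong\bC$. We write $H^i(X)$ for
\'etale cohomology with coefficients in $\Ql$. For smooth projective $X$ we regard
$\NS(X)_{\bR}\subset\NS(X)_{\bC}$ as subspaces of $H^2(X)$, using a fixed
trivialization of the Tate twist.

Finitely many varieties and morphisms can always be defined over a common finite field
$\bF_q$. The geometric Frobenius $\Fr$ then acts on their cohomology. By an
\emph{eigenvector} we mean a non-zero eigenvector of some power of $\Fr$. This notion
does not depend on the model. We use Deligne's theory of weights \cite{De} throughout.

\subsection{The nef class of an eigenvector}

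Let $B$ be an abelian variety and $\lambda\in\NS(B)$ an ample class.

\begin{notation}\label{not:lambda}
The map $a\mapsto a^*\lambda$ from $\End(B)$ to $\NS(B)$ is quadratic. Let
\[ \langle\ ,\ \rangle:\End(B)_{\bC}\times\End(B)_{\bC}\longrightarrow\NS(B)_{\bC} \]
be the symmetric $\bC$-bilinear map with $\langle a,a\rangle=a^*\lambda$ for
$a\in\End(B)$. For $u\in\End(B)_{\bC}$ put $\lambda_u=\langle u,\bar u\rangle$. This
class does not depend on $\ell$. The action $u\mapsto u^*$ on $H^1(B)$ is extended
$\bC$-linearly.

A morphism $\alpha$ from a variety to $B$ is called \emph{generating} if $a\circ\alpha$
is non-constant for every non-zero $a\in\End(B)$.
\end{notation}

\begin{lemma}\label{lem:lambda}
Let $u\in\End(B)_{\bC}$.
\begin{itemize}
\item[(a)] The class $\lambda_u$ lies in $\NS(B)_{\bR}$ and is nef.
\item[(b)] It is a sum of classes $x\cup x'$ with $x\in u^*H^1(B)$ and $x'\in H^1(B)$.
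\item[(c)] If $S$ is a smooth projective surface, $\alpha:S\to B$ is generating and
$u\neq0$, then $\alpha^*\lambda_u\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=a+ib$ with $a,b\in\End(B)_{\bR}$. Then
$\lambda_u=\langle a,a\rangle+\langle b,b\rangle$. The class $\langle a,a\rangle$ is
nef for rational $a$, hence for real $a$ by continuity. This shows (a).

Write $\lambda=\sum_jy_j\cup y_j'$ with $y_j,y_j'\in H^1(B)$. Then
\[ \lambda_u=\tfrac12\sum_j\big(u^*y_j\cup\bar u^*y_j'+\bar u^*y_j\cup u^*y_j'\big), \]
which shows (b).

Let $H$ be ample on $S$. The quadratic form
$a\mapsto\alpha^*\langle a,a\rangle\cdot H$ has rational coefficients and is positive
on the non-zero elements of $\End(B)_{\bQ}$. So it is positive semi-definite over
$\bR$, and its radical, being defined over $\bQ$, is zero. This shows (c).
\end{proof}

\begin{proposition}\label{prop:nef}
Let $S$ be a smooth projective surface and $\alpha:S\to B$ a generating morphism. For
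every eigenvector $x\in H^1(B)$ there is $x'\in H^1(B)$ such that $x\cup x'$ is a nef
class in $\NS(B)_{\bR}$ with non-zero pull-back to $S$. In particular
$\alpha^*:H^1(B)\to H^1(S)$ is injective.
\end{proposition}

\begin{proof}
Choose $\bF_q$ such that $x$ is an eigenvector of $\Fr$. By Tate's theorem \cite{Ta},
$\Fr$ is semisimple on $H^1(B)$, and every linear endomorphism commuting with $\Fr$ is
of the form $u^*$ with $u\in\End(B)_{\bC}$. Hence there is $u$ with $u^*H^1(B)=\bC x$.
By Lemma \ref{lem:lambda} the class $\lambda_u$ has the required properties.

The kernel of $\alpha^*$ on $H^1(B)$ is stable under a power of $\Fr$. We have just
seen that it contains no eigenvector, so it is zero.
\end{proof}

We use the Hodge index theorem in the following form: two non-zero nef classes in
$\NS(S)_{\bR}$ with intersection number zero are proportional.

\begin{definition}\label{def:ray}
Let $S$ be a smooth projective surface and $x\in H^1(S)$ an eigenvector. We denote by
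$D_x$ a non-zero nef class in $\NS(S)_{\bR}$ of the form $x\cup x'$. It exists by
Proposition \ref{prop:nef}, applied to the Albanese map of $S$. Since $x\cup x=0$, any
two such classes have intersection number zero. Thus $D_x$ is unique up to a positive
factor, and
\[ x\cup D_x=0,\qquad D_x^2=0 . \]
For eigenvectors $x,y$ we write $x\sim y$ if $D_x$ and $D_y$ are proportional. This is
an equivalence relation.
\end{definition}

\begin{lemma}\label{lem:sim}
Let $x,y\in H^1(S)$ be eigenvectors.
\begin{itemize}
\item[(a)] If $x\cup y=0$, then $x\sim y$.
\item[(b)] If $\nu:S'\to S$ is a connected finite \'etale covering, then $x\sim y$ if
and only if $\nu^*x\sim\nu^*y$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $D_x\cdot D_y=0$. In (b) the map $\nu^*$ is injective on cohomology, and
we may take $D_{\nu^*x}=\nu^*D_x$ and $D_{\nu^*y}=\nu^*D_y$.
\end{proof}

\subsection{Galois conjugates}

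The group $\Gal(\Ql/\bQ_\ell)$ acts on $H^1(S)$ through the coefficients. This action
commutes with $\Fr$, so it takes eigenvectors to eigenvectors. The ray of $D_x$ need
not be rational, and in general it changes when $x$ is conjugated. We show that it does
not change if $x$ has a non-trivial annihilator.

Two known ideas enter the proof. Weights force higher Massey products to vanish, cf.\
\cite{DGMS}. Vanishing cup products then lead to families of characters with non-zero
cohomology, as in the tangent cone theorem of \cite{DPS}. The structure of such
families in the $\ell$-adic setting was determined by Esnault and Kerz \cite{EK}. We
only need the following elementary fact about them.

\begin{lemma}\label{lem:moments}
Let $\Gamma$ be a compact additive subgroup of a finite extension $E$ of $\bQ_\ell$.
Regard $\Lambda=\bZ_\ell[[\Gamma]]$ as the ring of $\bZ_\ell$-valued measures on
$\Gamma$. Then the ring homomorphism
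\[ \Lambda\longrightarrow E[[t]],\qquad
   \mu\longmapsto\int_\Gamma\exp(t\xi)\,d\mu(\xi) \]
is injective.
\end{lemma}

\begin{proof}
A measure in the kernel annihilates all polynomials in $\xi$. By Kaplansky's theorem
\cite{Kp}, the polynomials are uniformly dense in the space of continuous $E$-valued
functions on any compact subset of $E$. So the measure is zero.
\end{proof}

\begin{proposition}\label{prop:galois}
Let $S$ be a smooth projective surface and $x\in H^1(S)$ an eigenvector. Suppose that
$x\cup y=0$ for some $y\in H^1(S)$ which is not a multiple of $x$. Then
$x\sim\gamma x$ for all $\gamma\in\Gal(\Ql/\bQ_\ell)$.
\end{proposition}

\begin{proof}
Let $\Pi=\pi_1(S)$. We view $x$ as a continuous homomorphism from $\Pi$ to a finite
extension of $\bQ_\ell$. Its image $\Gamma$ is a free $\bZ_\ell$-module of finite rank,
so $\Lambda=\bZ_\ell[[\Gamma]]$ is a noetherian domain. For $j\geq1$ let
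$R_j=\Ql[t]/(t^j)$, where $g\in\Pi$ acts as multiplication by $\exp(t\,x(g))$. We
regard $R_j$ as a $\Lambda$-module and as a lisse sheaf on $S$. Recall that
$H^1(S,R_j)=H^1(\Pi,R_j)$.

\medskip
\textbf{Step 1:} The space of continuous cocycles satisfies
$\dim Z^1(\Pi,R_j)\geq2j-1$.

Choose $\bF_q$ such that the base point is rational and $\Fr x=ax$. The number $a$ has
weight 1. Letting Frobenius act on $R_j$ by $t\mapsto a^{-1}t$, so that $tx$ is
invariant, we turn $R_j$ into a Weil sheaf. The exact sequences
\[ 0\longrightarrow\Ql\,t^j\longrightarrow R_{j+1}\longrightarrow R_j
   \longrightarrow0 \]
yield $\Fr$-equivariant exact sequences
\[ H^0(S,R_j)\to H^1(S)\,t^j\to H^1(S,R_{j+1})\to H^1(S,R_j)\to H^2(S)\,t^j . \]
These remain exact on passing to the parts of weight 1. For $j=1$ the last map is the
cup product with $xt$, up to sign. So $y$ lifts to a class of weight 1 in $H^1(S,R_2)$.
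For $j\geq2$ the space $H^2(S)\,t^j$ is pure of weight $2-j\neq1$. Hence $y$ lifts to a
class $y_j\in H^1(S,R_j)$ for every $j$.

The class $t^jy_{j+1}$ is the image of $y\,t^j\in H^1(S)\,t^j$. Since $x\neq0$, the
space $H^0(S,R_j)$ is spanned by $t^{j-1}$, and its image in $H^1(S)\,t^j$ is spanned
by $x\,t^j$. As $y$ is not a multiple of $x$, we get $t^jy_{j+1}\neq0$. Thus
$\dim H^1(\Pi,R_j)\geq j$ for all $j$. The coboundaries form a space of dimension
$j-1$, and the claim follows.

\medskip
\textbf{Step 2:} There are two $\Lambda$-linearly independent cocycles in
$Z^1(\Pi,\Lambda)$.

Let $I$ be the augmentation ideal of $\bZ_\ell[[\Pi]]$, and put
$M=\Lambda\,\widehat\otimes_{\bZ_\ell[[\Pi]]}\,I$. The group $\Pi$ is topologically
finitely generated \cite[X, 2.9]{SGA1}, so $M$ is a finitely generated
$\Lambda$-module. We have
\[ Z^1(\Pi,R)=\Hom_\Lambda(M,R) \]
for compact $\Lambda$-modules $R$. The same holds for finite dimensional continuous
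$\Ql$-representations $R$ of $\Gamma$, which are unions of compact submodules.

Let $\rho$ be the rank of $M$ over $\Lambda$. By Lemma \ref{lem:moments}, the module
$M\otimes_\Lambda\Ql[[t]]$ has rank $\rho$ over $\Ql[[t]]$. Therefore
$\dim\Hom_\Lambda(M,R_j)=\rho j+O(1)$, and Step 1 gives $\rho\geq2$. So there are
$c_1,c_2\in\Hom_\Lambda(M,\Lambda)$ and $m_1,m_2\in M$ with
\[ \Delta=c_1(m_1)c_2(m_2)-c_1(m_2)c_2(m_1)\neq0 . \]

\medskip
\textbf{Step 3:} Specialization at a character of finite order.

The element $\Delta$ has non-zero image in the group ring of some finite quotient of
$\Gamma$. Hence $\eta(\Delta)\neq0$ for some character $\eta$ of $\Gamma$ of finite
order. The cocycles $\eta\circ c_1$ and $\eta\circ c_2$ with values in $\Ql(\eta)$ are
linearly independent, while the coboundaries form a space of dimension $\leq1$. So we
may assume that $\eta\circ c_1$ has a non-zero class $w\in H^1(S,\Ql(\eta))$.

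The homomorphism $\gamma x$ factors through $\Gamma$. Therefore
\[ g\longmapsto\eta(g)\big(1+\varepsilon\,(\gamma x)(g)\big) \]
defines a ring homomorphism $\Lambda\to\Ql[\varepsilon]/(\varepsilon^2)$ lifting
$\eta$. Composing $c_1$ with it we obtain a lift of $w$. The obstruction to such a lift
is $\gamma x\cup w$, so this class is zero. The same argument with $\gamma=1$ gives
$x\cup w=0$.

Let $\nu:S'\to S$ be the \'etale covering defined by the kernel of $\eta$. The
pull-back of $w$ is a non-zero element of $H^1(S')$ annihilated by $\nu^*x$ and by
$\nu^*\gamma x$. The common annihilator of these two eigenvectors is stable under a
power of $\Fr$, so it contains an eigenvector $w'$. By Lemma \ref{lem:sim} we get
$\nu^*x\sim w'\sim\nu^*\gamma x$, and then $x\sim\gamma x$.
\end{proof}

\section{Albanese of a cyclic covering}\label{sec:alb}

Let $K$ be the function field of a variety of dimension $n$ over $k$. Let $L/K$ be a
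cyclic extension of degree $N>1$ with Galois group $G=\langle\sigma\rangle$. We choose
an \'etale $G$-covering $V\to U$ of smooth quasi-projective varieties with function
fields $L$ and $K$.

\subsection{The primitive Albanese variety}

Let $\Alb(V)$ be the classical Albanese variety, which is universal for rational maps
from $V$ to abelian varieties \cite[II, \S~3]{La}. It depends only on $L$. Recall that
a rational map from a smooth variety to an abelian variety is a morphism. The following
lemma is well known.

\begin{lemma}\label{lem:weightone}
The Albanese map identifies $H^1(\Alb(V))$ with the part of weight 1 of $H^1(V)$. The
quotient is pure of weight 2.
\end{lemma}

\begin{proof}
Let $\overline V$ be a normal projective compactification of $V$, with smooth locus
$V'$. The units on $V'$ are constant, so Kummer theory identifies
$H^1(V',\bZ_\ell(1))$ with the Tate module of $\Pic(V')=\Cl(\overline V)$. Pull-back
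identifies $\Pic^0(\Alb(V))$ with the group of classes in $\Cl(\overline V)$ that are
algebraically equivalent to zero \cite[IV, \S~4 and VI, \S~1]{La}. The quotient by this
subgroup is finitely generated \cite{LN}. Hence $H^1(\Alb(V))\cong H^1(V')$. By the
Gysin sequence, $H^1(V')$ injects into $H^1(V)$, and the cokernel embeds into a sum of
copies of $\Ql(-1)$.
\end{proof}

\begin{definition}\label{def:primitive}
Let $\Phi_N$ be the $N$-th cyclotomic polynomial. The \emph{primitive Albanese variety}
of $L/K$ is
\[ A=\Alb(V)\big/\Phi_N(\sigma)\Alb(V) . \]
We denote by $\alpha:V\to A$ the morphism induced by the Albanese map.
\end{definition}

The morphism $\alpha$ is generating, and $\alpha\circ\sigma-\sigma\circ\alpha$ is
constant. Since $1-\sigma$ is an isogeny of $A$, we can translate $\alpha$ so that it
becomes $G$-equivariant, and we always do so. We have
\[ H^1(A)=\bigoplus_\chi H_\chi , \]
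where $\chi$ ranges over the faithful characters of $G$ and $H_\chi$ is the
$\chi$-eigenspace of $H^1(\Alb(V))$. The characteristic polynomial of $\sigma$ has
rational coefficients, so
\begin{equation}\label{eq:dim}
   \dim H_\chi=2\dim A/\varphi(N) .
\end{equation}
If $A\neq0$, then $\bQ[\sigma]\subset\End(A)_{\bQ}$ is isomorphic to $\bQ(\mu_N)$.

\begin{lemma}\label{lem:curve}
If $\alpha(V)$ has dimension 1, then there is a $G$-stable subfield $L_0\subset L$ of
transcendence degree 1 over $k$ such that $G$ acts faithfully on the Jacobian of $L_0$.
In particular $L=KL_0$.
\end{lemma}

\begin{proof}
Let $L_0$ be the function field of $\alpha(V)$. Its Jacobian maps equivariantly onto
$A$, and $G$ acts faithfully on $A\neq0$.
\end{proof}

\subsection{Invariant classes}

From now on we assume that $K$ has algebraic $H^2$. Let $X$ be a smooth projective
variety such that $k(X)$ is finite over $K$ and $H^2(X)$ is spanned by divisor classes.
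By de Jong's theorem \cite{dJ} there is a smooth projective variety $W$ whose function
field is a finite extension of $K$ containing $L$ and $k(X)$. The map $\alpha$ induces
a generating morphism $W\to A$ whose image is the closure of $\alpha(V)$.

\begin{lemma}\label{lem:invariant}
Let $\xi\in H^2(A)$ be $G$-invariant, and suppose that $\Fr\xi=qc\,\xi$, where $c$ is
not a root of unity. Then the pull-back of $\xi$ to $W$ is zero.
\end{lemma}

\begin{proof}
We may enlarge $\bF_q$, and we may assume $\xi\neq0$, so that $qc$ has weight 2. The
class $\alpha^*\xi$ lies in $H^2(V)^G=H^2(U)$. Let $U'\subset X$ be a dense open subset
that maps to $U$, and let $Z$ be its complement. Consider the exact sequence
\[ H^2(X)\longrightarrow H^2(U')\longrightarrow H^3_Z(X) . \]
The eigenvalues of $\Fr$ on $H^2(X)$ are $q$ times roots of unity. The space $H^3_Z(X)$
is dual to $H^{2n-3}(Z)(n)$, so its weights are $\geq3$. Hence $qc$ is not an
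eigenvalue on $H^2(U')$, and the image of $\alpha^*\xi$ in $H^2(U')$ is zero.

It follows that the pull-back of $\xi$ to $W$ vanishes on a dense open subset. By
purity it is a linear combination of divisor classes. Since $c$ is not a root of unity,
it is zero.
\end{proof}

\subsection{The structure theorem}

An abelian variety over $k$ is \emph{supersingular} if a power of its Frobenius
endomorphism is an integer.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Suppose that $\dim\alpha(V)\geq2$, and that no power of the Frobenius endomorphism of
$A$ lies in $\bQ[\sigma]$. We derive a contradiction.

\medskip
\textbf{Step 1:} Reduction to intersection numbers on a surface.

Let $H$ be a very ample divisor on $W$, and let $S\subset W$ be a smooth surface cut
out by $n-2$ members of $|H|$. If a morphism from $W$ has an image of dimension
$\geq i$, then the pull-back $D$ of an ample class satisfies $D^i\cdot H^{n-i}>0$.
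Applying this with $i=1$ and $i=2$, we see that the restriction $\alpha_S:S\to A$ is
generating and has a two-dimensional image.

Let $\lambda$ be an ample class on $A$. For a complex character $\chi$ of $G$ put
\[ e_\chi=\frac1N\sum_{g\in G}\bar\chi(g)\,g\in\End(A)_{\bC},\qquad
   \lambda_\chi=\langle e_\chi,\bar e_\chi\rangle . \]
The classes $\lambda_\chi$ are nef by Lemma \ref{lem:lambda}, and they are zero unless
$\chi$ is faithful. By orthogonality of characters,
\[ \sum_\chi\lambda_\chi=\frac1N\sum_{g\in G}g^*\lambda . \]
This class is ample, so its pull-back to $S$ has positive self-intersection. To reach a
contradiction it suffices to show that
\begin{equation}\label{eq:goal}
   \alpha_S^*\lambda_\chi\cdot\alpha_S^*\lambda_{\chi'}=0
\end{equation}
for all faithful characters $\chi$ and $\chi'$.

Fix $\chi$ and $\chi'$. Statement \eqref{eq:goal} does not involve $\ell$. By
Dirichlet's theorem we may therefore choose $\ell\nmid pN$ such that $\chi'=\chi^\ell$.
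We choose $\bF_q$ so large that all our data and all classes in $\NS(A)$ are defined
over it, and that no quotient of two distinct eigenvalues of $\Fr$ on $H^1(A)$ is a
root of unity. Let $H_{\chi,a}$ be the eigenspace of $\Fr$ in $H_\chi$ for the
eigenvalue $a$. By Proposition \ref{prop:nef} we may regard $H^1(A)$ as a subspace of
$H^1(S)$. The relation $\sim$ refers to $S$.

\medskip
\textbf{Step 2:} $\Fr$ has at least two eigenvalues on $H_\chi$.

Let $\pi\in\End(A)$ be the Frobenius endomorphism. The commutative algebra
$\bQ[\sigma,\pi]\otimes_{\bQ}\bC$ acts faithfully on $H^1(A)$. So its direct factor
$\bQ[\sigma,\pi]\otimes_{\bQ[\sigma],\chi}\bC$ acts faithfully on $H_\chi$. This factor
has dimension $\geq2$, because $\pi\notin\bQ[\sigma]$. Hence the semisimple operator
$\Fr$ is not a scalar on $H_\chi$.

\medskip
\textbf{Step 3:} For every non-zero $y\in H_{\chi,b}$ there is a non-zero
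$y'\in H_{\bar\chi,q/b}$ with $y\sim y'$.

By Proposition \ref{prop:nef} there is a nef class $D=y\cup y_1$ on $A$ with
$\alpha_S^*D\neq0$. Its average is
\[ \frac1N\sum_gg^*D=y\cup y_2,\qquad
   y_2=\frac1N\sum_g\chi(g)\,g^*y_1\in H_{\bar\chi} . \]
The average is nef. Its pull-back to $S$ is a sum of nef classes, not all zero, so it
is non-zero. Frobenius acts on it as multiplication by $q$. Hence it equals $y\cup y'$,
where $y'$ is the component of $y_2$ in $H_{\bar\chi,q/b}$. Its pull-back to $S$ serves
both as $D_y$ and as $D_{y'}$.

\medskip
\textbf{Step 4:} All eigenvectors of $\Fr$ in $H_\chi$ are equivalent.

Let $x\in H_{\chi,a}$ and $y\in H_{\chi,b}$ be non-zero with $a\neq b$, and take $y'$
from Step 3. The class $x\cup y'\in H^2(A)$ is $G$-invariant, and $\Fr$ multiplies it
by $qa/b$. By Lemma \ref{lem:invariant},
\begin{equation}\label{eq:zero}
   x\cup y'=0\qquad\text{in } H^2(S) .
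\end{equation}
Lemma \ref{lem:sim} gives $x\sim y'\sim y$. Two eigenvectors with the same eigenvalue
are both equivalent to one with a different eigenvalue, which exists by Step 2.

\medskip
\textbf{Step 5:} Comparison of $\chi$ and $\chi'$.

Steps 2 to 4 apply to $\chi'$ as well. Suppose that $\chi'\neq\chi$. Then $N\geq3$ and
$\bar\chi\neq\chi$, so the classes $x$ and $y'$ in \eqref{eq:zero} are linearly
independent. Choose $\gamma\in\Gal(\Ql/\bQ_\ell)$ that raises the $N$-th roots of unity
to the $\ell$-th power. Then $\gamma x$ is an eigenvector of $\Fr$ in $H_{\chi'}$, and
$x\sim\gamma x$ by Proposition \ref{prop:galois}.

Thus in all cases the eigenvectors of $\Fr$ in $H_\chi$ and in $H_{\chi'}$ are
equivalent to $x$. So the cup product with $D_x$ annihilates $H_\chi$ and $H_{\chi'}$.
By Lemma \ref{lem:lambda} (b),
\[ D_x\cdot\alpha_S^*\lambda_\chi=D_x\cdot\alpha_S^*\lambda_{\chi'}=0 . \]
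By the Hodge index theorem, $\alpha_S^*\lambda_\chi$ and $\alpha_S^*\lambda_{\chi'}$
are multiples of $D_x$. As $D_x^2=0$, this proves \eqref{eq:goal} and the first
assertion of the theorem.

\medskip
Finally let $N$ be a power of $p$, and choose $\bF_q$ such that $\pi\in\bQ(\mu_N)$. The
number $\pi$ is an algebraic integer with $\pi\bar\pi=q$, and $\bQ(\mu_N)$ has only one
prime above $p$. Hence $\pi^2/q=\pi/\bar\pi$ is a unit all of whose complex absolute
values are 1. It is therefore a root of unity, and $A$ is supersingular.
\end{proof}

\section{Exponential sums}\label{sec:sums}

Let $U$ be a geometrically irreducible variety of dimension $n$ over $\bF_q$, and
$K=k(U)$. Removing a proper closed subset of $U$ changes the sums below by
$O(q^{r(n-1)})$. So we may assume that $U$ is smooth and quasi-projective. We assume
that $K$ has algebraic $H^2$ only where this is stated.

\subsection{The leading term}

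Let $\sL$ be a lisse sheaf of rank 1 and finite order on $U$ whose pull-back to $U_k$
has order $N>1$. It defines a cyclic covering $V\to U_k$ of degree $N$. Let $A$ be the
primitive Albanese variety of this covering, and let $S_r(\sL)$ be the sum of the
Frobenius traces of $\sL$ over $U(\bF_{q^r})$. We recall the relation between the two,
cf.\ \cite{BS}.

\begin{proposition}\label{prop:leading}
Put $\beta=2\dim A/\varphi(N)$. There are numbers $\omega_1,\ldots,\omega_\beta$ of
absolute value $q^{n-1/2}$ such that
\[ S_r(\sL)=-\sum_{i=1}^\beta\omega_i^r+O\big(q^{r(n-1)}\big),\qquad
   \limsup_{r\to\infty}\frac{|S_r(\sL)|}{q^{r(n-1/2)}}=\beta . \]
For a faithful character $\chi$ and sufficiently divisible $r$, the numbers
$(q^n/\omega_i)^r$ are the eigenvalues of the Frobenius of $\bF_{q^r}$ on $H_\chi$.
\end{proposition}

\begin{proof}
We apply the trace formula. The group $H^{2n}_c(U_k,\sL)$ is zero since $N>1$. For
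$i\leq2n-2$ the weights of $H^i_c(U_k,\sL)$ are $\leq2n-2$. The group
$H^{2n-1}_c(U_k,\sL)$ is dual to $H^1(U_k,\sL^\vee)(n)$. Now $H^1(U_k,\sL^\vee)$ is the
eigenspace of $H^1(V)$ for a faithful character $\chi$, compatibly with a power of
Frobenius. The formula for $S_r(\sL)$ and the last assertion follow from Lemma
\ref{lem:weightone} and \eqref{eq:dim}.

By Dirichlet's approximation theorem, the numbers $(\omega_i/|\omega_i|)^r$ tend to 1
simultaneously along a suitable sequence of integers $r$. This gives the upper limit.
\end{proof}

Theorem \ref{thm:structure} has the following consequence, which covers mixed character
sums and sums attached to Witt vectors.

\begin{corollary}\label{cor:mixed}
Suppose that $K$ has algebraic $H^2$. Then the covering defined by $\sL$ is generically
the pull-back of a cyclic covering of curves, or all quotients $\omega_i/\omega_j$ are
roots of unity.
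\end{corollary}

\begin{proof}
If $A=0$ there is nothing to prove. If $\dim\alpha(V)=1$ we apply Lemma
\ref{lem:curve}. Otherwise a power of Frobenius is a scalar on $H_\chi$ by Theorem
\ref{thm:structure}.
\end{proof}

From now on $f$ is a regular function on $U$ with $f\notin\wp(K)$, and $\sL$ is the
Artin-Schreier sheaf with $S_r(\sL)=S_r(f)$. Thus
\[ L=K(z),\qquad z^p-z=f,\qquad\sigma z=z+1 , \]
and Proposition \ref{prop:leading} gives
\begin{equation}\label{eq:beta}
   \beta(f)=\frac{2\dim A}{p-1} .
\end{equation}

\subsection{Composite functions and functions of Gauss type}

\begin{definition}\label{def:composite}
The function $f$ is \emph{composite} if there are a subfield $K_0\subset K$ of
transcendence degree 1 over $k$ and an element $F\in K_0$ such that $f-F\in\wp(K)$ and
the genus of $K_0(\wp^{-1}F)$ is larger than that of $K_0$.
\end{definition}

If $K$ is a rational function field, then $K_0=k(h)$ by L\"uroth's theorem, and we
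recover the definition given in the introduction.

\begin{lemma}\label{lem:composite}
The function $f$ is composite if and only if there is a $G$-stable subfield
$L_0\subset L$ of transcendence degree 1 over $k$ such that $G$ acts non-trivially on
the Jacobian of $L_0$. In this case $A\neq0$, and $L_0$ has genus $\geq(p-1)/2$.
\end{lemma}

\begin{proof}
Let $G$ act faithfully on a smooth projective curve $C_0$. Then
$H^1(C_0/G)=H^1(C_0)^G$. So $C_0$ has larger genus than $C_0/G$ if and only if $G$ acts
non-trivially on the Jacobian of $C_0$.

If $f-F=\wp(g)$ as in the definition, take $L_0=K_0(z-g)$. Conversely let $L_0$ be
given, and put $K_0=L_0^G$. By Artin-Schreier theory $L_0=K_0(z_0)$ with
$\sigma z_0=z_0+1$. Then $z-z_0\in K$, and $F=\wp(z_0)$ has the required properties.

The Jacobian of $L_0$ is an equivariant quotient of $\Alb(V)$, and all $p-1$
non-trivial characters of $G$ occur in its first cohomology group. This proves the last
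assertion.
\end{proof}

\begin{notation}
Let $C$ be the smooth projective curve with affine equation
\[ T^p-T=s^2\quad\text{if } p\neq2,\qquad\qquad T^2-T=s^3\quad\text{if } p=2 . \]
Let $J$ be its Jacobian, and let $\sigma$ act by $T\mapsto T+1$.
\end{notation}

Since $C/G=\bP^1$, we have $\Phi_p(\sigma)=0$ on $J$. For odd $p$ the genus of $C$ is
$(p-1)/2$, and the Frobenius eigenvalues are quadratic Gauss sums up to sign. For $p=2$
the curve $C$ is the supersingular elliptic curve. In all cases $J$ is supersingular.

\begin{lemma}\label{lem:isogeny}
If $A$ is supersingular, then it is $G$-equivariantly isogenous to a power of $J$.
\end{lemma}

\begin{proof}
We may assume $A\neq0$. By \eqref{eq:dim} we have $\dim A=m\dim J$ for an integer $m$.
Over a large finite field, the Frobenius endomorphisms of $A$ and of $J^m$ are the same
integer. By \cite{Ta} these two abelian varieties are isogenous, and $\End(A)_{\bQ}$ is
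a central simple $\bQ$-algebra. The two actions of $G$ give two embeddings of
$\bQ(\mu_p)$ into this algebra. They are conjugate by the Skolem-Noether theorem.
\end{proof}

\begin{definition}\label{def:gauss}
Let $p$ be odd. The function $f$ is \emph{of Gauss type} if it satisfies
\eqref{eq:gauss}. We denote by $C_f$ the smooth projective curve over $K$ with affine
equation $s^2=T^p-T+f$, and by $J_f$ its Jacobian.
\end{definition}

The first part of the next proposition is the usual description of the Mordell-Weil
group of a twist, cf.\ \cite{Li}.

\begin{proposition}\label{prop:twist}
Let $p$ be odd. Then $J_f(K)\cong\Hom_G(A,J)$. This group is non-zero if and only if
$f$ is of Gauss type.
\end{proposition}

\begin{proof}
The substitution $(T,s)\mapsto(T+z,s)$ is an isomorphism from $C_f$ to $C$ over $L$.
Conjugating it by $\sigma$ amounts to composing it with the automorphism $\sigma$ of
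$C$. The points of $J(L)$ are the morphisms $V\to J$. By Galois descent, $J_f(K)$ is
therefore the group of $G$-equivariant morphisms $V\to J$.

Since $\Phi_p(\sigma)=0$ on $J$, such a morphism is uniquely of the form
$a\circ\alpha+c$, with $a\in\Hom_G(A,J)$ and $c\in J(k)$ fixed by $\sigma$. The point
$c$ is killed by $\Phi_p(1)=p$. As $J$ is supersingular, it follows that $c=0$. This
proves the first assertion.

The polynomial $T^p-T+f$ is separable of odd degree. By Mumford's description of
hyperelliptic Jacobians (\cite[IIIa]{Mu}, \cite{Ca}), the points of $J_f(K)$ correspond
bijectively to the pairs $u,v\in K[T]$ such that $u$ is monic,
$\deg v<\deg u\leq(p-1)/2$, and $u$ divides $T^p-T+f-v^2$. The origin corresponds to
$(1,0)$. This proves the second assertion.
\end{proof}

\begin{remark}\label{rmk:ufd}
Let $p$ be odd and let $f$ be a polynomial in $x_1,\ldots,x_n$. The ring
\[ R=k[x_1,\ldots,x_n,T,s]\big/(s^2-T^p+T-f) \]
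is a regular domain, and the prime elements of $k[x_1,\ldots,x_n]$ remain prime in $R$.
By Nagata's theorem its class group is that of the affine curve $s^2=T^p-T+f$ over $K$,
namely $J_f(K)$. So $f$ is of Gauss type if and only if $R$ is not factorial.
\end{remark}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:leading}, each of (i) and (ii) is equivalent to $A\neq0$. By
Lemma \ref{lem:composite} and Proposition \ref{prop:twist}, condition (iii) implies
$A\neq0$.

Conversely suppose that $A\neq0$, so that $\alpha$ is not constant. If
$\dim\alpha(V)=1$, then $f$ is composite by Lemmas \ref{lem:curve} and
\ref{lem:composite}. Otherwise $A$ is supersingular by Theorem \ref{thm:structure}, and
Lemma \ref{lem:isogeny} provides a surjective $G$-homomorphism $a:A\to J$.

If $p\geq5$, then $f$ is of Gauss type by Proposition \ref{prop:twist}. If $p\leq3$,
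then $J$ is an elliptic curve. The dominant equivariant morphism $a\circ\alpha$ embeds
$k(J)$ into $L$, so $f$ is composite by Lemma \ref{lem:composite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
If $A=0$, then $J_f(K)=0$ and we take $c_r=0$. Otherwise $\dim\alpha(V)\geq2$, because
$f$ is not composite. So $A$ is supersingular, and the numbers $\omega_i/q^{n-1/2}$ of
Proposition \ref{prop:leading} are roots of unity. Thus
\[ c_r=-\sum_i\big(\omega_i/q^{n-1/2}\big)^r \]
is periodic, and $\max_r|c_r|=\beta(f)$.

By Lemma \ref{lem:isogeny} and \eqref{eq:beta}, $A$ is equivariantly isogenous to
$J^{\beta(f)}$. The field $\bQ[\sigma]$ has degree $p-1=2\dim J$, so it is its own
centralizer in $\End(J)_{\bQ}$. Hence $\Hom_G(A,J)$ has rank $(p-1)\beta(f)$, and we
conclude by Proposition \ref{prop:twist}.
\end{proof}

\begin{remark}
For a polynomial $f$ on $U=\bA^n$, the constants implied in these theorems can be taken
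to depend only on $n$ and $\deg f$. Indeed they are bounded by the sum of the
dimensions of the groups $H^i_c(\bA^n_k,\sL)$, and this sum is bounded in terms of $n$
and $\deg f$ by \cite{Ka}.
\end{remark}

\subsection{Non-composite functions of Gauss type}

Let $p\geq5$ and $m=(p-1)/2$. In our examples the covering $V$ is birational to the
symmetric square of a curve, up to a purely inseparable extension.

\begin{lemma}\label{lem:sym}
Let $C'$ be a smooth projective curve with a faithful action of $G$ such that
$C'/G=\bP^1$. Let $G$ act diagonally on $\Sym^2C'$. Suppose that $L$ embeds
equivariantly into $k(\Sym^2C')$, and that this field is purely inseparable over $L$.
Then $f$ is not composite, and $\dim A$ is the genus of $C'$.
\end{lemma}

\begin{proof}
Suitable dense open subsets of $V$ and of $\Sym^2C'$ are universally homeomorphic. By
Lemma \ref{lem:weightone} we get
\[ H^1(\Alb(V))\cong H^1(\Sym^2C')\cong H^1(C') . \]
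This space has no $G$-invariants, which gives the dimension of $A$.

Suppose that $f$ is composite. By Lemma \ref{lem:composite} there is a dominant
rational map from $\Sym^2C'$ to a smooth projective curve $C_0$ of genus $\geq m\geq2$.
Embed $C_0$ into its Jacobian. The induced morphism from $C'\times C'$ to this Jacobian
has the form
\[ (P,Q)\longmapsto\phi_1(P)+\phi_2(Q) . \]
It is symmetric and not constant, so neither $\phi_1$ nor $\phi_2$ is constant. Then
$C_0=\phi_1(C')+\phi_2(Q)$ for all $Q$. So $C_0$ is stable under infinitely many
translations, which is impossible in genus $\geq2$.
\end{proof}

In both parts of the following proof $C'$ has affine coordinates $(T,s)$, and $\sigma$
acts by $T\mapsto T+1$. On $C'\times C'$ we use the functions
\[ z=\frac{T_1+T_2}2,\qquad\delta=\frac{T_1-T_2}2,\qquad
   a=\frac{s_1+s_2}2,\qquad b=\frac{s_1-s_2}2 . \]
The diagonal action of $\sigma$ sends $z$ to $z+1$ and fixes $\delta$, $a$ and $b$. The
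exchange of the two factors fixes $z$ and $a$, and changes the signs of $\delta$ and
$b$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
(a) Take $C'=C$. The equations $\wp(T_i)=s_i^2$ become
\[ \wp(z)=a^2+b^2,\qquad\wp(\delta)=2ab . \]
Hence $k(C\times C)=k(z,\delta,a)$. Putting $w=\delta^2$ we obtain
$k(\Sym^2C)=k(z,w,a)$. The functions $w$ and $a$ are algebraically independent, and
\[ \wp(z)=f,\qquad\text{where}\quad f=a^2+\frac{w(w^m-1)^2}{4a^2} . \]
Since $\sigma$ fixes $w$ and $a$ but moves $z$, we have $f\notin\wp(k(w,a))$. By Lemma
\ref{lem:sym} and \eqref{eq:beta}, the function $f$ is not composite and $\beta(f)=1$.

It remains to choose coordinates in which $f$ is a polynomial. The polynomial $w^m-1$
splits into linear factors over $\bF_p$. Write
\[ w^m-1=(w-1)\,h_1(w)\,h_2(w),\qquad h_1,h_2\in\bF_p[w],\quad
   \deg h_1=\lfloor p/4\rfloor . \]
Define $x$ and $y$ by $a=x\,h_1(w)$ and $w=1+2xy$. Then $k(w,a)=k(x,y)$, and
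\begin{equation}\label{eq:example}
   f=x^2\,h_1(w)^2+y^2\,w\,h_2(w)^2,\qquad w=1+2xy .
\end{equation}
The two summands have degrees $2+4\deg h_1$ and $4+4\deg h_2$. These are $p+1$ and
$p-1$ if $p\equiv1\bmod4$, and they are $p-1$ and $p+1$ if $p\equiv3\bmod4$. So
$\deg f=p+1$. As $\beta(f)=1$, Proposition \ref{prop:leading} gives
$|S_r(f)|=p^{3r/2}+O(p^r)$.

\medskip
(b) Put $Q=p^e$. Let $C'$ be the curve $\wp(T)=s^{Q+1}$, which has genus $Qm$. Now
\[ \wp(z)=a^{Q+1}+b^{Q+1},\qquad\wp(\delta)=ab^Q+a^Qb . \]
The second equation can be solved after a purely inseparable extension, as in Shioda's
treatment of the Fermat surface of degree $Q+1$ \cite{Sh}. Set
\[ z'=z+\sum_{i=0}^{e-1}\big(b^{Q+1}\big)^{p^i},\qquad
   \delta'=\delta+\sum_{i=0}^{e-1}\big(a^Qb\big)^{p^i} . \]
Then
\[ \wp(z')=a^{Q+1}+\big(b^Q\big)^{Q+1},\qquad
   \wp(\delta')=\big(a+a^{Q^2}\big)\,b^Q . \]
So $k(C'\times C')=k(z',\delta',a,b)$ is purely inseparable over $k(z',\delta',a)$. The
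exchange of the factors fixes $z'$ and changes the sign of $\delta'$. Hence
$k(\Sym^2C')$ is purely inseparable over $k(z',w,a)$, where now $w=\delta'^2$. The
functions $w$ and $a$ are algebraically independent and fixed by $\sigma$. We have
$\sigma z'=z'+1$ and $\wp(z')=f$, where
\[ f=a^{Q+1}+\left(\frac{w(w^m-1)^2}{(a+a^{Q^2})^2}\right)^{(Q+1)/2}
   \in\bF_p(w,a) . \]
By Lemma \ref{lem:sym} and \eqref{eq:beta}, this function is not composite and
$\beta(f)=Q$.
\end{proof}

\begin{remark}
For the polynomial \eqref{eq:example}, condition \eqref{eq:gauss} can be checked
directly. Modulo $T^2-w$ we have
\[ \big(x\,h_1+y\,h_2\,T\big)^2\equiv f+2xy\,h_1h_2\,T=f+(w^m-1)\,T
   \equiv T^p-T+f . \]
We have not determined whether $p+1$ is the least degree of a non-composite polynomial
of Gauss type.
\end{remark}

\begin{remark}
Some hypothesis on $K$ is needed in Theorem \ref{thm:main}. Let $C'$ be the ordinary
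curve $\wp(T)=s+s^{-1}$, and take $L=k(\Sym^2C')$ and $K=L^G$. By Lemma \ref{lem:sym}
the corresponding function $f$ is not composite. The variety $A$ is isogenous to the
Jacobian of $C'$, so it is non-zero and $\Hom(A,J)=0$. Thus $f$ is not of Gauss type
either, and yet \eqref{eq:estimate} fails.
\end{remark}

\end{document}
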